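\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{{\rm div}\,}
\newcommand{\dvx}{{\rm div}_x\,}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathbb{A}}

\begin{document}
\title{\bf Justification of the quasi-static limit\\ for line-tied ideal MHD flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit of vanishing inertia in 3D ideal compressible magnetohydrodynamics (MHD). The magnetic lines of a plasma layer are anchored either in moving walls or in a dense plasma separated from the layer by contact discontinuities. In the limit the layer is in magnetohydrostatic equilibrium at every instant. Under the strict energy principle for the layer, we prove that the limit problem is locally well-posed in $C^\infty$. Each of its stable solutions, however large, is the limit of piecewise smooth MHD flows on its whole time interval, with a complete asymptotic expansion. In particular, sufficiently slow footpoint motions produce no current sheets along a smooth stable branch of equilibria. If the energy principle is strictly violated, uniform stability fails.
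\end{abstract}

\section{Introduction}
\label{s1}

A perfectly conducting inviscid polytropic gas obeys the system of ideal compressible MHD
\begin{equation}\label{mhd}
\left\{
\begin{array}{l}
\displaystyle \frac{{\rm d}\rho}{{\rm d}t}+\rho\,\dv v=0,\qquad
\rho\,\frac{{\rm d}v}{{\rm d}t}+\nabla q-(H\cdot\nabla)H=0,\\[9pt]
\displaystyle \frac{{\rm d}H}{{\rm d}t}-(H\cdot\nabla)v+H\,\dv v=0,\qquad
\frac{{\rm d}p}{{\rm d}t}+\gamma p\,\dv v=0,
\end{array}\right.
\end{equation}
with the constraint $\dv H=0$. The unknowns are the density $\rho$, the velocity $v$, the magnetic field $H$ and the pressure $p>0$. Here $q=p+\frac12|H|^2$, $\gamma>1$ and ${\rm d}/{\rm d}t=\p_t+v\cdot\nabla$.

Let the plasma fill a horizontally periodic region between two walls. Suppose that every magnetic line joins one wall to the other and that the velocity on the walls is prescribed. The footpoints of the lines then follow a given motion, and the field is called {\it line-tied}. This is Parker's model of a coronal loop \cite{Par}.

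Footpoints move slowly in comparison with Alfv\'en waves. If $\e$ is the ratio of the two speeds and time is measured on the scale of the driving, then \eqref{mhd} keeps its form with $\rho$ replaced by $\e^2\rho$. Setting $\e=0$ gives the {\it quasi-static} system
\begin{equation}\label{qs}
\nabla p=(\nabla\times H)\times H,\quad
\frac{{\rm d}H}{{\rm d}t}-(H\cdot\nabla)v+H\,\dv v=0,\quad
\frac{{\rm d}p}{{\rm d}t}+\gamma p\,\dv v=0 .
\end{equation}
It contains no evolution equation for $v$. The velocity has to be such that the frozen-in field remains in equilibrium.

The walls stand for the dense lower atmosphere. In a more complete model this atmosphere is kept as a part of the plasma and reacts to the corona. The two are separated by {\it contact discontinuities}, which are surfaces moving with the fluid on which
\begin{equation}\label{cd}
[p]=0,\qquad [v]=0,\qquad [H]=0,\qquad H\cdot N\ne0 .
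\end{equation}
Here $N$ is the normal and $[\,\cdot\,]$ is the jump; the density may jump. If the density ratio is $\e^2$, the formal limit is a free boundary problem coupling \eqref{mhd} in the dense layers with \eqref{qs} in the corona. We treat both models together.

The quasi-static picture underlies much of the theory of coronal fields. Parker \cite{Par} argued that generic footpoint motions force the equilibria to contain current sheets. The opposite view was taken by van Ballegooijen \cite{vB} and by Zweibel and Li \cite{ZL}; see \cite{Low,PH} for recent accounts. An equation for the quasi-static velocity was derived formally in \cite{vB} for reduced MHD and in \cite{HBZ} for force-free fields. Its operator is the one of linear stability theory, and the approximation is expected to hold away from instability thresholds \cite{HB}. Smooth force-free fields with a small prescribed boundary current were constructed by Bineau \cite{Bin}.

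These works do not show that solutions of \eqref{mhd} follow the equilibria. Such solutions have to stay smooth for about $1/\e$ Alfv\'en times, without any dissipation, while the field changes by an amount of order one. The theory of singular limits of Klainerman and Majda \cite{KM} and the results on the small Alfv\'en number limit, such as \cite{CCJL,CJS}, concern large terms with constant coefficients. For MHD this means that the leading part of the field is a constant vector. In our problem the large term is the full nonlinear force.

For a fixed positive density, contact discontinuities are well understood. Morando, Trakhinin and Trebeschi \cite{MTT1,MTT2} proved linear well-posedness and local existence in 2D under a Rayleigh--Taylor sign condition. Trakhinin and Wang \cite{TW} treated the problem with surface tension. Wang and Xin \cite{WX} proved local existence in 3D with neither assumption; this is the result closest to ours. All these theorems need a positive lower bound for the density and give a short existence time. The limit of vanishing density ratio has been justified for the two-phase Euler equations \cite{CCS,Lan}, where the light fluid disappears from the limit problem. In MHD it does not disappear, because it carries current.

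We prove that the quasi-static limit is valid under the strict {\it energy principle} of Bernstein, Frieman, Kruskal and Kulsrud \cite{BFKK}, imposed only on the corona with its ends held fixed. The limit problem is locally well-posed (Theorem \ref{t1}). Each of its stable solutions is approximated on its whole time interval by solutions of \eqref{mhd}, \eqref{cd}, which are stable uniformly in $\e$ (Theorem \ref{t2}). No smallness of the solution and no sign condition on the interfaces are required. Apart from the marginal case, the energy principle is also necessary for this conclusion (Theorem \ref{t3}). To our knowledge, neither of the two limits has been justified before.

There are two obstacles. The linearized force is not elliptic, since it does not control all derivatives across the field. Moreover, the energy gives no uniform control of the coronal velocity. We deal with both by writing the second variation of the potential energy in terms of the Piola transform $\zeta$ of the displacement. It then involves only $\zeta$, its derivative along the field and its divergence, with bounded coefficients. Its domain is therefore independent of the basic state, and commutators with tangential derivatives can be integrated by parts in time. Normal derivatives are recovered from the equations through the transversality of the field, as in \cite{Yan,MTT1,WX}. The resulting tame estimate holds down to $\e=0$, so that $\e$ becomes a regular parameter in the Nash--Moser theorem.

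Our results concern piecewise smooth, well-prepared data, which include every smooth start from rest. We do not treat zero pressure, magnetic nulls or marginal stability. We also do not decide whether a branch of equilibria itself can become singular under a large deformation.

In Section \ref{s2} we pass to Lagrangian variables adapted to the field. Section \ref{s3} describes the linearized problem and states the results. The uniform a priori estimate is derived in Section \ref{s4}. Section \ref{s5} contains the proofs of existence and convergence, and Section \ref{s6} treats the unstable case.

\section{Lagrangian problem in a fixed slab}
\label{s2}

Fix $0\le z_1<z_2\le1$, write $y=(y',y_3)$, and put
\[
\Omega=\mathbb T^2\times(0,1),\quad \Omega_c=\mathbb T^2\times(z_1,z_2),\quad
\Omega_d=\Omega\setminus\overline{\Omega}_c,\quad \Gamma=\Omega\cap\p\Omega_c .
\]
The corona $\Omega_c$ and the components of the dense part $\Omega_d$ are called layers. In Parker's model $\Omega_d$ and $\Gamma$ are empty. A function is {\it piecewise smooth} if it is $C^\infty$ on the closure of each layer, jointly with $t$ when it depends on time.

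A {\it configuration} is a piecewise smooth $C^1$ embedding $\eta:\overline\Omega\to\mathbb T^2\times\mathbb R$ such that $\eta-y$ is periodic and $J=\det F>0$, where $F=\nabla\eta$. In particular,
\begin{equation}\label{jump}
[\eta]=[\p_3\eta]=0\quad\mbox{on }\Gamma .
\end{equation}
A {\it motion} is a piecewise smooth map $\eta(t,y)$ which is a configuration at each time. The following formulation is classical in the absence of interfaces \cite{New}; the equivalence of \eqref{cd} and \eqref{jump} was observed in \cite{WX}.

\begin{proposition}\label{p1}
Consider a piecewise smooth solution of \eqref{mhd}, \eqref{cd} with $\dv H=0$. Suppose that at $t=0$ the walls and the interfaces are disjoint graphs over $\mathbb T^2$, that $H$ crosses them transversally upwards, and that every magnetic line joins the two walls. Then the particles can be labeled so that the flow map is a motion and
\begin{equation}\label{pH}
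v=\p_t\eta,\qquad p=\kappa J^{-\gamma},\qquad H=\beta J^{-1}\p_3\eta,\qquad \p_t(\rho J)=0 .
\end{equation}
Here $\kappa(y)>0$ is continuous and piecewise smooth, and $\beta(y')>0$ is smooth. Conversely, for every motion, formulas \eqref{pH} give a solution of \eqref{cd}, of $\dv H=0$ and of all equations in \eqref{mhd} except the momentum equation.
\end{proposition}

\begin{proof}
Let $X(s,y')$ be the integral curve of the initial field issuing from the point of the lower wall with horizontal position $y'$. By transversality, the values of $s$ at which it meets the interfaces and the upper wall depend smoothly on $y'$. Choose a smooth function $s(y)$ with $\p_3s>0$ and $s(y',0)=0$ which takes these values on $\Gamma$ and on $y_3=1$. Put $\eta(0,y)=X(s(y),y')$.

This map is bijective and piecewise smooth, and $\p_3\eta=(\p_3s)H$ is continuous. Its Jacobian is positive because the flow of $H$ preserves volume. We have $JF^{-1}H=\beta e_3$ with $\beta=J/\p_3s$, so Piola's identity turns $\dv H=0$ into $\p_3\beta=0$.

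Along the flow, \eqref{mhd} says that $\rho J$, $pJ^\gamma$ and $JF^{-1}H$ are independent of $t$. This gives \eqref{pH}. The continuity of $v$, $p$ and $H$ gives in turn that of $\eta$, $J$ and $\p_3\eta$. The converse follows by differentiating \eqref{pH}; note that $H\cdot(\p_1\eta\times\p_2\eta)=\beta$.
\end{proof}

We take the reference density in the form
\[
\rho J=\nu r,\qquad \nu=\mu(y_3)+\e^2 .
\]
The function $r(y)$ is piecewise smooth with a positive lower bound. The function $\mu$ is piecewise smooth, zero in $\Omega_c$ and positive in $\Omega_d$. It may jump on $\Gamma$ or tend to zero there. The functions $\kappa,\beta,r,\mu$ are fixed from now on.

After multiplication by $J$, the momentum equation and the wall condition become
\begin{equation}\label{P}
\mathbb L_\e(\eta):=\nu r\,\p_t^2\eta+\mathbb F(\eta)=f\quad\mbox{in each layer},\qquad \eta=g\quad\mbox{on }\p\Omega ,
\end{equation}
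where
\begin{gather*}
\mathbb F(\eta)=JF^{-T}\nabla q-\beta\p_3H=-\dv D_FW(y,\nabla\eta),\\
W(y,F)=\frac{\kappa J^{1-\gamma}}{\gamma-1}+\frac{\beta^2|Fe_3|^2}{2J}.
\end{gather*}
The smooth function $g(t,y)$ is the footpoint motion. We have added a piecewise smooth force $f(t,y)$, for instance the weight of the dense layers. A solution of \eqref{P} always means a motion, so \eqref{jump} is included.

Problem \eqref{P} with $\e=0$ is the {\it limit problem}. If $f=0$, it consists of \eqref{qs} in the corona, \eqref{mhd} in the dense layers and \eqref{cd} on the interfaces.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Omega)$. The symbols $|\cdot|_m$ and $\|\cdot\|_m$ denote the piecewise $C^m$ and $H^m$ norms on $[0,T]\times\Omega$. For a motion, $|\eta|_m$ means $|\eta-y|_m$. A function is {\it flat} if all its derivatives vanish at the initial time. We use three spaces of $\mathbb R^3$-valued functions:
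\begin{itemize}
\item $\mathcal P$, the flat piecewise smooth functions on $[0,T]\times\Omega$;
\item $\mathcal E$, the elements of $\mathcal P$ satisfying \eqref{jump};
\item $\mathcal B$, the flat smooth functions on $[0,T]\times\p\Omega$, with $C^m$ norms $|\cdot|_m$.
\end{itemize}

\section{Linearized problem and main results}
\label{s3}

\subsection{Stable basic states}

For a configuration $\eta$ and $\xi,\phi\in H^1_0(\Omega)$, let
\[
Q_\eta(\xi,\phi)=\int_\Omega D_F^2W(y,\nabla\eta)[\nabla\xi,\nabla\phi]\,dy,\qquad Q_\eta(\xi)=Q_\eta(\xi,\xi).
\]
This is the second variation of the potential energy. We have $W=G(Fe_3,\det F)$, where
\[
G(a,J)=\frac{\kappa J^{1-\gamma}}{\gamma-1}+\frac{\beta^2|a|^2}{2J}.
\]
The function $G$ satisfies $\p_JG=-q$ and has the positive definite Hessian
\begin{equation}\label{hess}
D^2G[(\dot a,\dot J),(\dot a,\dot J)]=\gamma pJ^{-1}\dot J^2+\beta^2J^{-1}\bigl|\dot a-a\dot J/J\bigr|^2 .
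\end{equation}
Hence $Q_\eta=Q^1+Q^2$ where, with $x=\eta(y)$ and summation over $i,j$,
\begin{align*}
Q^1(\xi,\phi)&=\int_\Omega D^2G\bigl[(\p_3\xi,J\dvx\xi),(\p_3\phi,J\dvx\phi)\bigr]\,dy,\\
Q^2(\xi,\phi)&=\int_{\eta(\Omega)}q\,\bigl(\p_{x_j}\xi_i\,\p_{x_i}\phi_j-\dvx\xi\,\dvx\phi\bigr)\,dx .
\end{align*}
We call $\eta$ {\it stable} if there is $c>0$ such that
\begin{equation}\label{EP}
Q_\eta(\xi)\ge c\,\|\xi\|^2\qquad\mbox{for all }\xi\in H^1_0(\Omega_c).
\end{equation}
A motion is stable if it is stable at each time. When the corona is in equilibrium, $Q_\eta$ is twice the functional $\delta W$ of \cite{BFKK}, and \eqref{EP} is the strict line-tied energy principle. No condition is imposed on the dense layers.

\begin{remark}\label{r1}
If $q$ is constant, then $Q^2=0$, since its integrand is a divergence. By \eqref{hess}, $Q_\eta(\xi)\ge c\|\p_3\xi\|^2$, and \eqref{EP} follows from Poincar\'e's inequality. For constant $\kappa$ and $\beta$ this applies to the uniform shears $\eta=y+y_3a$ with any $a\in\mathbb R^3$, $a_3>-1$.
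\end{remark}

\subsection{Linearized problem}

The linearization of \eqref{P} at a motion $\eta$ is
\begin{equation}\label{L}
\mathbb L_\e'(\eta)\xi:=\nu r\,\p_t^2\xi-\sum_{j,k=1}^3\p_j(B_{jk}\p_k\xi)=h,\qquad \xi\in\mathcal E,\qquad \xi|_{\p\Omega}=0 ,
\end{equation}
where $h\in\mathcal P$ and the $3\times3$ matrices $B_{jk}$ are the blocks of $D_F^2W(y,\nabla\eta)$. They are continuous across $\Gamma$. Therefore a solution satisfies
\begin{equation}\label{weak0}
(\nu r\,\p_t^2\xi,\phi)+Q_{\eta(t)}(\xi,\phi)=(h,\phi)\qquad\mbox{for all }\phi\in H^1_0(\Omega).
\end{equation}

We introduce a new unknown $\zeta$ by the Piola transformation, and set
\[
\xi=P\zeta,\qquad P=J^{-1}F,\qquad \D\zeta=(\zeta,\p_3\zeta,\dv\zeta)\in\mathbb R^7 .
\]
The matrices $P$ and $P^{-1}$ are Lipschitz, so this is an automorphism of $H^1_0(\Omega)$. A similar substitution is combined with the Nash--Moser theorem for toroidal equilibria in \cite{EPP}.

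\begin{lemma}\label{l1}
There is a symmetric $7\times7$ matrix $\A$, which in each layer is a smooth function of $y$ and of the derivatives of $\eta$ of order at most three, such that
\begin{equation}\label{QA}
Q_\eta(P\zeta,P\psi)=(\A\D\zeta,\D\psi)\qquad\mbox{for all }\zeta,\psi\in H^1_0(\Omega).
\end{equation}
Moreover,
\begin{equation}\label{gard}
Q_\eta(P\zeta)\ge c\,\|\D\zeta\|^2-C\|\zeta\|^2 ,
\end{equation}
where $c,C>0$ depend only on bounds for $1/J$ and for these derivatives.
\end{lemma}

\begin{proof}
Let $\xi=P\zeta$ and $\phi=P\psi$. Then
\[
J\dvx\xi=\dv\zeta,\qquad J\xi\cdot\nabla_x=\zeta\cdot\nabla,\qquad \p_3\xi=P\p_3\zeta+(\p_3P)\zeta .
\]
Thus $Q^1$ has the form \eqref{QA}, and it satisfies \eqref{gard} by \eqref{hess}.

The function $q$ is Lipschitz in $\Omega$. For smooth $\phi$, the bracket in $Q^2$ equals $\p_{x_j}(\xi_i\p_{x_i}\phi_j-\xi_j\dvx\phi)$. Integration by parts and a density argument give
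\[
Q^2(\xi,\phi)=-\int_{\eta(\Omega)}\nabla_xq\cdot\bigl((\xi\cdot\nabla_x)\phi-\xi\,\dvx\phi\bigr)\,dx .
\]
Put $n=P^T\nabla_xq=J^{-1}\nabla q$. In the variables $y$ we get
\[
Q^2(\xi,\phi)=\int_\Omega\Bigl\{(n\cdot\zeta)\,\dv\psi-\sum_{j=1}^3\zeta_j\,n\cdot\p_j\psi-\sum_{j=1}^3\zeta_j\,\nabla_xq\cdot(\p_jP)\psi\Bigr\}dy .
\]
Only the terms $\zeta_j\,n\cdot\p_j\psi$ with $j=1,2$ are not yet of the required form. The vector $n$ may jump on $\Gamma$, but its horizontal derivatives are bounded. Hence
\[
-\sum_{j=1}^2\int_\Omega\zeta_j\,n\cdot\p_j\psi\,dy
=\int_\Omega\Bigl\{(\dv\zeta-\p_3\zeta_3)\,n\cdot\psi+\sum_{j=1}^2\zeta_j\,\p_jn\cdot\psi\Bigr\}dy .
\]
This proves \eqref{QA}. Since $Q_\eta$ is symmetric, we may replace $\A$ by its symmetric part. Every term of $Q^2$ contains an undifferentiated factor, so $|Q^2(\xi,\xi)|\le C\|\zeta\|\,\|\D\zeta\|$. This gives \eqref{gard}.
\end{proof}

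\begin{remark}
The form $Q^2$ contains the term $-2\int n_3\zeta_3\p_3\zeta_3$. Integrating it by parts would produce the Rayleigh--Taylor boundary term, with the coefficient $[\p_3q]$. We keep it as a volume integral of lower order. This is why no sign condition appears, in agreement with \cite{WX}.
\end{remark}

In terms of $\zeta$, identity \eqref{weak0} reads
\begin{equation}\label{weak}
\bigl(\nu(M_2\zeta_{tt}+M_1\zeta_t+M_0\zeta),\psi\bigr)+(\A\D\zeta,\D\psi)=(P^Th,\psi),
\end{equation}
where $M_2=rP^TP>0$, $M_1=2rP^TP_t$ and $M_0=rP^TP_{tt}$.

\begin{proposition}\label{p2}
Let $|\e|\le1$. Let $\eta$ be a motion on $[0,T]$ such that $|\eta|_4\le K$, $J\ge1/K$ and
\begin{equation}\label{coer}
Q_{\eta(t)}(P\zeta)+K\|\sqrt\nu\,\zeta\|^2\ge K^{-1}\|\D\zeta\|^2
\end{equation}
for all $t\in[0,T]$ and $\zeta\in H^1_0(\Omega)$. Then for every $h\in\mathcal P$ problem \eqref{L} has a unique solution, and
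\begin{equation}\label{tame}
\|\xi\|_m\le C_m\bigl(\|h\|_{m+1}+|\eta|_{m+4}\|h\|_1\bigr),\qquad m\ge0 .
\end{equation}
The constants $C_m=C_m(K,T)$ are independent of $\e$. For $m=0$ the estimate holds on every interval $[0,t]$, $t\le T$, with the same constant.
\end{proposition}

If $\e\neq0$, then \eqref{gard} gives \eqref{coer} for every motion, with $K$ depending on $\e$. We shall see that for a stable motion $K$ can be chosen independently of $\e$.

\subsection{Main results}

We call the data of the limit problem {\it compatible} if they admit a formal solution. This means a motion $\eta^a$, defined for small $t\ge0$, such that $\eta^a|_{\p\Omega}=g$ and $\mathbb L_0(\eta^a)-f$ is flat.

\begin{theorem}\label{t1}
Let $\eta^a$ be a formal solution with $\eta^a(0)$ stable. Then the limit problem has a stable solution $\hat\eta$ on some interval $[0,T]$, $T>0$, such that $\hat\eta-\eta^a$ is flat. It is the only solution with the given values of $\hat\eta(0)$ in $\Omega$ and of $\p_t\hat\eta(0)$ in $\Omega_d$.
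\end{theorem}

For example, let $\mathbb F(\eta_0)=f(0)$ and $\eta_0|_{\p\Omega}=g(0)$, and let $f-f(0)$ and $g-g(0)$ be flat. A formal solution is obtained by adding to $\eta_0$ the extension of $g-g(0)$ that is affine in $y_3$. In this case $\hat\eta-\eta_0$ is flat, and we say that $\hat\eta$ {\it starts from rest}. One may also prescribe any initial velocity in $C_0^\infty(\Omega_d)$. The higher time derivatives are then found recursively in $C_0^\infty(\Omega_d)$ and summed by Borel's lemma.

\begin{theorem}\label{t2}
Let $\hat\eta$ be a stable solution of the limit problem on an arbitrary interval $[0,T]$. There are $\e_0,\delta>0$ and an integer $k$ with the following properties.

{\rm(i)} For $0<\e\le\e_0$, problem \eqref{P} with the same $f$ and $g$ has a solution $\eta^\e$ on $[0,T]$. There are piecewise smooth functions $\eta_j$, independent of $\e$, such that for all $m$ and $N$
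\begin{equation}\label{exp}
\Bigl|\eta^\e-\hat\eta-\sum_{j=1}^{N}\e^{2j}\eta_j\Bigr|_m\le C_{m,N}\,\e^{2N+2}.
\end{equation}
If $\hat\eta$ starts from rest, then $\eta^\e$ is the unique solution with $\eta^\e(0)=\hat\eta(0)$ and $\p_t\eta^\e(0)=0$.

{\rm(ii)} Put $\eta^0=\hat\eta$. Let $0\le\e\le\e_0$, $h\in\mathcal P$, $l\in\mathcal B$ and $|h|_k+|l|_k\le\delta$. Then problem \eqref{P} with the data $f+h$ and $g+l$ has a stable solution $\eta$ on $[0,T]$ such that $\eta-\eta^\e$ is flat and
\begin{equation}\label{lip}
|\eta-\eta^\e|_m\le C_m\bigl(|h|_{m+k}+|l|_{m+k}\bigr),\qquad m\ge0,
\end{equation}
with $C_m$ independent of $\e$.
\end{theorem}

By \eqref{pH}, the interfaces and the Lagrangian values of $p$, $v$, $H$ converge with all derivatives at the rate $\e^2$. The first corrector solves $\mathbb L_0'(\hat\eta)\eta_1=-r\p_t^2\hat\eta$, so this rate for $\eta^\e$ is exact unless $\p_t^2\hat\eta\equiv0$. In the fast time $\tau=t/\e$ we obtain the following statement about Parker's model.

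\begin{corollary}\label{c1}
Let $\Omega_d=\emptyset$ and $f=0$. Let $\hat\eta(t)$, $0\le t\le T$, be a smooth branch of stable equilibria that starts from rest and has wall values $g$. For small $\e$, system \eqref{mhd} with density $r/J$, initial configuration $\hat\eta(0)$, zero initial velocity and footpoint motion $g(\e\tau)$ has a smooth solution for $0\le\tau\le T/\e$.

This solution differs from $\hat\eta(\e\tau)$ by $O(\e^2)$ in every $C^m$ norm. In particular, the current $\nabla\times H$ and all its derivatives are bounded uniformly in $\e$. If $g$ is constant on $[t_1,T]$ with $t_1<T$, the difference is $O(\e^N)$ for every $N$ when $t_1\le\e\tau\le T$.
\end{corollary}

Thus, when the driving stops, the waves it has generated are smaller than any power of $\e$. By Remark \ref{r1} and Theorem \ref{t2}(ii) with $\e=0$, the corollary covers all footpoint motions that start from rest and are close in a fixed $C^k$ norm to a uniform shear $y+y_3a(t)$ of any size. The admissible distance does not depend on $\e$.

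\begin{theorem}\label{t3}
Let $\eta^\e$ be motions on $[0,T]$ converging to a motion $\hat\eta$ in every norm $|\cdot|_m$ as $\e\to0$. Suppose that $Q_{\hat\eta(t_*)}(\xi_*)<0$ for some $t_*\in(0,T)$ and $\xi_*\in H^1_0(\Omega_c)$. Then for small $\e>0$ there is $h^\e\in\mathcal P$ such that the solution $\xi^\e$ of \eqref{L} with $\eta=\eta^\e$ and $h=h^\e$ satisfies
\[
|h^\e|_m\le C_m\,\e^{-2m}\quad\mbox{for all }m,\qquad |\xi^\e|_0\ge c\,e^{c/\sqrt\e},
\]
where $c>0$ is independent of $\e$. Consequently, \eqref{exp} and \eqref{lip} cannot both hold.
\end{theorem}

\section{Energy a priori estimate uniform in $\e$}
\label{s4}

\subsection{Coercivity in the whole slab}

We first pass from \eqref{EP}, which concerns only the corona, to \eqref{coer}. The proof uses the IMS localization formula (see \cite{CFKS}) with a logarithmic cut-off.

\begin{lemma}\label{l2}
A configuration is stable if and only if it satisfies \eqref{coer} with $\nu=\mu$ for some $K$. If $\hat\eta$ is a stable motion on $[0,T]$, there are $K$ and $\delta_0>0$ such that the hypotheses of Proposition \ref{p2} hold for all $|\e|\le1$ and all $\eta=\hat\eta+u$ with $u\in\mathcal E$, $|u|_4<\delta_0$. All these motions are stable.
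\end{lemma}

\begin{proof}
Since $\mu=0$ in $\Omega_c$, inequality \eqref{coer} with $\nu=\mu$ implies \eqref{EP}. Conversely, a convex combination of \eqref{EP} and \eqref{gard} gives
\begin{equation}\label{EP2}
Q_\eta(P\zeta)\ge c\,\|\D\zeta\|^2\qquad\mbox{for }\zeta\in H^1_0(\Omega_c).
\end{equation}
This is the assertion if $\Gamma$ is empty. Otherwise, let $d(y_3)$ be the distance to $\Gamma$ and let $\delta$ be small. Define a Lipschitz function $\omega(y_3)$ by $\omega=0$ in $\Omega_d$ and, in $\Omega_c$, by
\[
\omega=0\ \ (d\le\delta^2),\qquad
\omega=\frac\pi2\,\frac{\log(d/\delta^2)}{\log(1/\delta)}\ \ (\delta^2\le d\le\delta),\qquad
\omega=\frac\pi2\ \ (d\ge\delta).
\]
Put $\theta_1=\cos\omega$ and $\theta_2=\sin\omega$. Then
\[
\D(\theta_i\zeta)=\theta_i\D\zeta+\theta_i'(0,\zeta,\zeta_3),\qquad \theta_1\theta_1'+\theta_2\theta_2'=0 .
\]
By \eqref{QA},
\[
\sum_iQ_\eta(P\theta_i\zeta)\le Q_\eta(P\zeta)+C\int_\Omega\omega'^2|\zeta|^2dy,\qquad
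\sum_i\|\D(\theta_i\zeta)\|^2\ge\|\D\zeta\|^2 .
\]
We apply \eqref{gard} to $\theta_1\zeta$ and \eqref{EP2} to $\theta_2\zeta$. With constants independent of $\delta$, this gives
\begin{equation}\label{ims}
Q_\eta(P\zeta)\ge c\,\|\D\zeta\|^2-C\int_\Omega(\theta_1^2+\omega'^2)|\zeta|^2dy .
\end{equation}

Let $S(y')$ be the supremum of $|\zeta(y',\cdot)|^2$ over the dense layers, and let $I(y')=\int_0^1|\p_3\zeta|^2dy_3$. In $\Omega_c$ we have $|\zeta|^2\le2S+2dI$. Moreover,
\[
\int_{z_1}^{z_2}d\,(\theta_1^2+\omega'^2)\,dy_3=O(1/|\log\delta|).
\]
For a small fixed $\delta$, the last term of \eqref{ims} is thus bounded in absolute value by $\frac c2\|\D\zeta\|^2+C_\delta\int S\,dy'$.

Given $\delta'>0$, every point of a dense layer lies within distance $\delta'$ of each point of some vertical interval of fixed length on which $\mu$ has a fixed positive lower bound. Averaging over that interval gives
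\[
S\le2\delta'I+C_{\delta'}\int_0^1\mu|\zeta|^2dy_3 .
\]
Taking $\delta'$ small proves \eqref{coer} with $\nu=\mu$.

By \eqref{QA}, this inequality persists, with a larger $K$, under small changes of $\A$ in $L^\infty$. It also persists when $\nu$ is increased. Embeddings form an open set in $C^1(\overline\Omega)$. The remaining assertions now follow from the compactness of $[0,T]$.
\end{proof}

\subsection{Estimate of tangential derivatives}

In the rest of this section the hypotheses of Proposition \ref{p2} are in force. Constants depend on $\e$ only through an upper bound for $\nu$. Put
\[
a_j=1+|\eta|_{j+4},\qquad d_j=\|h\|_{j+1}+a_j\|h\|_1 .
\]
The standard estimate for composite functions shows that each of the matrices $\A$, $M_i$, $P$ has $|\cdot|_{j+1}$ norm at most $C_ja_j$. The interpolation inequalities for the $C^j$ and $H^j$ norms, together with $a_0\le1+K$, give
\begin{equation}\label{interp}
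a_{m-j}\,d_j\le C_md_m\quad(0\le j\le m),\qquad \|P^Th\|_{m+1}\le C_md_m .
\end{equation}
By induction, for any nonnegative sequence $x_m$,
\begin{equation}\label{rec}
x_m\le C_m\Bigl(d_m+\sum_{j<m}a_{m-j}x_j\Bigr)\ \mbox{ for all }m
\quad\Longrightarrow\quad x_m\le C_m'd_m .
\end{equation}

We write $Z^\alpha=\p_t^{\alpha_0}\p_1^{\alpha_1}\p_2^{\alpha_2}$. These operators commute with $\D$ and with multiplication by $\nu$.

\begin{lemma}\label{l3}
Let $X$ be either $H^1_0(\Omega)$ or a finite-dimensional subspace of it invariant under $\p_1$ and $\p_2$. Suppose that all $Z^\alpha\zeta$ belong to $C([0,T];X)$ and vanish at $t=0$, and that \eqref{weak} holds for all $\psi\in X$. Then
\begin{equation}\label{tan}
\sup_{0\le t\le T}\|Z^\alpha\D\zeta(t)\|\le C_md_m,\qquad |\alpha|\le m ,
\end{equation}
with $C_m$ independent of $X$.
\end{lemma}

\begin{proof}
Let $Y=(\sqrt\nu\,\zeta_t,\D\zeta)$. First replace the right-hand side of \eqref{weak} by the more general expression
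\[
(\sqrt\nu\,R_1,\psi)+(R_2,\D\psi),\qquad R_2(0)=0 .
\]
By \eqref{coer}, the energy
\[
E=(\nu M_2\zeta_t,\zeta_t)+(\A\D\zeta,\D\zeta)+K(\nu\zeta,\zeta)
\]
is equivalent to $\|Y\|^2$. Taking $\psi=\zeta_t$, we find
\begin{multline*}
\frac d{dt}\bigl\{E-2(R_2,\D\zeta)\bigr\}
=2(\sqrt\nu\,R_1,\zeta_t)-2(\p_tR_2,\D\zeta)+(\p_t\A\,\D\zeta,\D\zeta)\\
+\bigl(\nu(\p_tM_2-2M_1)\zeta_t,\zeta_t\bigr)+2\bigl(\nu(K-M_0)\zeta,\zeta_t\bigr).
\end{multline*}
On the right, $\zeta_t$ always carries a factor $\sqrt\nu$. Since $\|R_2(t)\|^2\le T\int_0^t\|\p_tR_2\|^2ds$, we obtain
\begin{equation}\label{basic}
\|Y(t)\|^2\le C\int_0^t\bigl(\|Y\|^2+\|R_1\|^2+\|\p_tR_2\|^2\bigr)\,ds .
\end{equation}

Now let $|\alpha|\le m$. We differentiate \eqref{weak} in time. For the horizontal derivatives we use $\p_1\psi$ and $\p_2\psi$ as test functions, together with a density argument if $X=H_0^1$. Then $Z^\alpha\zeta$ satisfies the general equation above with
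\begin{align*}
R_1&=-\sqrt\nu\,\bigl([Z^\alpha,M_2]\zeta_{tt}+[Z^\alpha,M_1]\zeta_t+[Z^\alpha,M_0]\zeta\bigr),\\
R_2&=\bigl(Z^\alpha(P^Th),0,0\bigr)-[Z^\alpha,\A]\D\zeta .
\end{align*}
Apart from $\p_tZ^\alpha(P^Th)$, the terms of $R_1$ and $\p_tR_2$ are bounded by products
\[
C\,|Z^{\alpha'}M|\,|Z^{\alpha''}Y|,\qquad |\alpha'|\ge1,\quad |\alpha'|+|\alpha''|\le m+1,
\]
where $M$ is one of $M_i$ and $\A$. In particular, $|\alpha''|\le m$ and $|Z^{\alpha'}M|\le Ca_{m-|\alpha''|}$.

Put $e_j(t)^2=\sum_{|\alpha|\le j}\|Z^\alpha Y(t)\|^2$ and $x_j=\sup_te_j(t)$. By \eqref{basic} and \eqref{interp},
\[
e_m(t)^2\le C_m\int_0^te_m(s)^2ds+C_m\Bigl(d_m+\sum_{j<m}a_{m-j}x_j\Bigr)^2 .
\]
Gronwall's lemma and \eqref{rec} give $x_m\le C_md_m$.
\end{proof}

For $m=0$ the proof shows that $\|\D\zeta(t)\|$ is bounded by the piecewise $H^1$ norm of $h$ on $[0,t]\times\Omega$. This gives uniqueness for \eqref{L} and the last assertion of Proposition \ref{p2}.

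\subsection{Recovery of normal derivatives}

\begin{lemma}\label{l4}
Suppose that $Z^\alpha\zeta\in L^\infty(0,T;H^1_0(\Omega))$ for all $\alpha$, that \eqref{weak} holds for all $\psi\in H^1_0(\Omega)$, and that \eqref{tan} holds. Then $\xi=P\zeta$ is piecewise smooth and satisfies \eqref{jump} and \eqref{tame}.
\end{lemma}

\begin{proof}
Let $N=\p_1\eta\times\p_2\eta$. The determinant is affine along rank-one directions. Hence \eqref{hess} gives, for $w\in\mathbb R^3$,
\[
B_{33}w\cdot w=\gamma pJ^{-1}(N\cdot w)^2+\beta^2J^{-1}\bigl|w-J^{-1}(N\cdot w)\,\p_3\eta\bigr|^2\ge c\,|w|^2 .
\]
Here we use $\beta=H\cdot N>0$, that is, the transversality of the field. In each layer we can therefore write
\begin{equation}\label{norm}
\p_3^2\xi=B_{33}^{-1}\Bigl\{\nu r\,\p_t^2\xi-h-\sum_{(j,k)\ne(3,3)}B_{jk}\p_j\p_k\xi-\sum_{j,k}(\p_jB_{jk})\p_k\xi\Bigr\}.
\end{equation}
The right-hand side contains at most one normal derivative of $\xi$. Induction on $i$ shows that $Z^\alpha\p_3^i\xi$ is in $L^2$ in each layer for all $\alpha$ and $i$. Thus $\xi$ is piecewise smooth.

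It is continuous because it belongs to $H^1$. Identity \eqref{weak0} gives $\sum_k[B_{3k}\p_k\xi]=0$ on $\Gamma$. Since $B_{3k}$ and the horizontal derivatives of $\xi$ are continuous, we get $B_{33}[\p_3\xi]=0$. This proves \eqref{jump}.

By \eqref{tan}, \eqref{interp} and Leibniz's rule, the $L^2$ norms of $Z^\alpha\xi$ and $Z^\alpha\p_3\xi$ are at most $C_md_m$ for $|\alpha|\le m$. For $i\ge2$ and $|\alpha|+i=m$, apply $Z^\alpha\p_3^{i-2}$ to \eqref{norm}. The derivatives of $\xi$ of order $m$ on the right contain at most $i-1$ normal derivatives and have bounded coefficients. The derivatives of order $j<m$ have coefficients bounded by $C_ma_{m-j}$. The terms with $h$ have norm at most $C_md_m$. Induction on $i$ gives
\[
\|\xi\|_m\le C_m\Bigl(d_m+\sum_{j<m}a_{m-j}\|\xi\|_j\Bigr),
\]
and \eqref{tame} follows from \eqref{rec}.
\end{proof}

\section{Well-posedness and passage to the limit}
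\label{s5}

\subsection{Existence for the linearized problem}

We complete the proof of Proposition \ref{p2} by adding a small mass. Let $X_n$ be the space of real vector fields spanned by the functions $e^{2\pi ik\cdot y'}\sin(\pi jy_3)$ with $k\in\mathbb Z^2$, $|k|\le n$ and $1\le j\le n$. It is invariant under $\p_1$ and $\p_2$, and the union of these spaces is dense in $H^1_0(\Omega)$.

Consider \eqref{weak} in $X_n$ with $\nu+1/n$ in place of $\nu$. This is a linear system of ordinary differential equations with smooth coefficients and a positive definite mass matrix. Its solution $\zeta_n$ with zero initial data is smooth and flat. Inequality \eqref{coer} remains true, so $\zeta_n$ satisfies \eqref{tan} uniformly in $n$.

Since \eqref{tan} includes the horizontal derivatives, every $Z^\alpha\zeta_n$ is bounded in $L^\infty(0,T;H^1_0(\Omega))$. A diagonal subsequence converges weak-$*$ with all tangential derivatives. The limit satisfies \eqref{weak} and \eqref{tan}, and all its time derivatives vanish at $t=0$. By Lemma \ref{l4}, $\xi=P\zeta$ solves \eqref{L} and satisfies \eqref{tame}. Proposition \ref{p2} is proved.

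\subsection{Uniqueness for the nonlinear problem}

\begin{lemma}\label{l5}
Let $\eta$ and $\tilde\eta$ solve \eqref{P} on $[0,T]$ with the same $\e$, $f$ and $g$, where $|\e|\le1$. If $\e=0$, assume that $\eta$ is stable. If $u=\tilde\eta-\eta$ satisfies $u(0)=0$ and $\nu\,\p_tu(0)=0$, then $u=0$.
\end{lemma}

\begin{proof}
We first show that $u$ is flat. Suppose that $\p_t^ju(0)=0$ for $j<k$, where $k\ge1$, and put $\xi=\p_t^ku(0)$. Then $\nu\xi=0$. For $k=1$ this is assumed, and for $k\ge2$ it follows by differentiating the equations $k-2$ times. If $\e\ne0$, we conclude that $\xi=0$.

If $\e=0$, then $\xi$ vanishes in $\Omega_d$ and on the walls, so $\xi\in H^1_0(\Omega_c)$. Differentiating the equations $k$ times in $\Omega_c$ gives $\mathbb F'(\eta(0))\xi=0$ there. Hence $Q_{\eta(0)}(\xi)=0$, and $\xi=0$ by \eqref{EP}.

Thus $u\in\mathcal E$. For small $t$, Taylor's formula gives $\mathbb L_\e'(\eta)u=R$, where $R$ is a quadratic form in $\nabla u$ and $\nabla^2u$ with piecewise smooth coefficients. Extend $u$ by zero to negative times and take all norms on $(-\infty,t]\times\Omega$. The Sobolev and interpolation constants are then independent of $t$. Proposition \ref{p2} yields
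\[
\|u\|_0\le C\|R\|_1\le C\|u\|_5^2\le C\|u\|_0^{3/2}\|u\|_{20}^{1/2}\le C'\|u\|_0^{3/2}.
\]
The left-hand side tends to zero with $t$, so it vanishes for small $t$. The same argument applies at the end of any interval $[0,t_1]$ on which $u=0$. Hence $u=0$ on $[0,T]$.
\end{proof}

\subsection{Nonlinear problem near a stable motion}

We use the Nash--Moser theorem in the following form \cite[Theorems II.3.1.1 and III.1.1.1]{Ham}.

\medskip\noindent
{\it Let $\Phi$ be a smooth tame map from an open subset of a tame Fr\'echet space into a tame Fr\'echet space. Suppose that $D\Phi(x)$ is bijective for every $x$ and that $(x,z)\mapsto D\Phi(x)^{-1}z$ is continuous and tame. Then $\Phi$ is locally invertible, and its local inverses are smooth tame maps.}

\medskip
Our spaces, graded by $|\cdot|_m$, are tame because they are tame direct summands of spaces of smooth functions on tori \cite[Section II.1.3]{Ham}. For all smooth functions on a time interval times a closed layer, this follows from Seeley's extension operator \cite{See}. The flat functions are the kernel of the restriction from $[-1,T]$ to $[-1,0]$, which has a tame right inverse by the same operator. This covers $\mathcal P$ and $\mathcal B$. Finally, $\mathcal E$ is the range of a tame projection in $\mathcal P$. At each interface $y_3=z_i$, this projection subtracts from $u$ on the upper side the function $[u]+(y_3-z_i)[\p_3u]$, multiplied by a cut-off in $y_3$ equal to one near $z_i$.

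\begin{proposition}\label{p3}
Let $\hat\eta$ be a stable motion on $[0,T]$. On a neighborhood of zero in $\mathbb R\times\mathcal P\times\mathcal B$ there is a smooth tame map $(\e,h,l)\mapsto u\in\mathcal E$, vanishing at zero and even in $\e$, such that $\hat\eta+u$ is a stable motion and
\begin{equation}\label{NM}
\mathbb L_\e(\hat\eta+u)=\mathbb L_\e(\hat\eta)+h,\qquad u|_{\p\Omega}=l .
\end{equation}
\end{proposition}

\begin{proof}
Take $\delta_0$ from Lemma \ref{l2}. For $|\e|<1$ and $u\in\mathcal E$ with $|u|_4<\delta_0$, put
\[
\Phi(\e,u)=\bigl(\e,\ \mathbb L_\e(\hat\eta+u)-\mathbb L_\e(\hat\eta),\ u|_{\p\Omega}\bigr)\in\mathbb R\times\mathcal P\times\mathcal B .
\]
This map consists of nonlinear differential operators and traces, so it is smooth tame. With $\eta=\hat\eta+u$,
\[
D\Phi(\e,u)(\dot\e,\xi)=\bigl(\dot\e,\ \mathbb L_\e'(\eta)\xi+2\e\dot\e\,r\,\p_t^2u,\ \xi|_{\p\Omega}\bigr).
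\]

To solve $\mathbb L_\e'(\eta)\xi=h$ with $\xi|_{\p\Omega}=l$, subtract the extension of $l$ that is affine in $y_3$ and apply Proposition \ref{p2}. The solution is unique. By \eqref{tame} and the Sobolev embedding,
\begin{equation}\label{tame2}
|\xi|_m\le C_m\bigl\{|h|_{m+6}+|l|_{m+6}+|\eta|_{m+7}(|h|_3+|l|_3)\bigr\}
\end{equation}
on the whole domain of $\Phi$, including $\e=0$. Hence $D\Phi$ has a tame inverse $V$. This inverse is continuous by \eqref{tame2} and the identity
\[
V(x_1)-V(x_2)=V(x_1)\bigl(D\Phi(x_2)-D\Phi(x_1)\bigr)V(x_2).
\]
The Nash--Moser theorem at the point $(0,0)$ gives the map $u$. Stability follows from Lemma \ref{l2}. Since \eqref{NM} involves only $\e^2$, Lemma \ref{l5} shows that $u$ is even in $\e$.
\end{proof}

\subsection{Proofs of Theorems \ref{t1} and \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t1}]
By the persistence of \eqref{coer} shown in the proof of Lemma \ref{l2}, $\eta^a$ is stable on some interval $[0,T_0]$. Let $R=\mathbb L_0(\eta^a)-f\in\mathcal P$, and choose $\chi\in C_0^\infty(\mathbb R)$ equal to one on $[0,1]$. Since $R$ is flat, $h_T=-\chi(t/T)R$ tends to zero in $\mathcal P$ as $T\to0$.

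For small $T$ we can therefore apply Proposition \ref{p3} on $[0,T_0]$ to $\eta^a$, with the data $(0,h_T,0)$. The motion $\hat\eta=\eta^a+u$ is stable and solves the limit problem on $[0,T]$. Uniqueness is Lemma \ref{l5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We prepare the initial data by a smooth start, in the spirit of Kreiss's bounded derivative principle \cite{Kre}. To do so, we extend $\hat\eta$ to a stable motion on $[-1,T]$ that is independent of $t$ near $t=-1$.

If $\hat\eta$ starts from rest, put $\hat\eta(t)=\hat\eta(0)$ for $t\le0$. In general, Seeley's extension in $t$ preserves \eqref{jump} and gives a stable motion on some interval $[-t_0,T]$. We compose it with a smooth function of $t$ which equals $t$ for $t\ge0$, takes values in $[-t_0,0]$ for $t\le0$, and is constant near $t=-1$.

Apply Proposition \ref{p3} on $[-1,T]$. The function $h_\e=-\e^2r\,\p_t^2\hat\eta$ is flat at $t=-1$ and tends to zero in every norm. For small $|\e|$ put
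\[
\eta^\e=\hat\eta+u(\e,h_\e,0).
\]
By \eqref{NM}, $\mathbb L_\e(\eta^\e)=\mathbb L_0(\hat\eta)$, which equals $f$ for $t\ge0$. Also $\eta^\e=\hat\eta$ on the walls. The curve $\e\mapsto\eta^\e$ is smooth and even, and $\eta^0=\hat\eta$. Taylor's formula gives \eqref{exp}.

If $\hat\eta$ starts from rest, then $h_\e=0$ for $t\le0$. Lemma \ref{l5} gives $\eta^\e=\hat\eta(0)$ for $t\le0$, as well as uniqueness for $t\ge0$. This proves (i).

For (ii), extend $h$ and $l$ by zero to $t\le0$ and put
\[
\eta^{\e,s}=\hat\eta+u(\e,h_\e+sh,sl),\qquad 0\le s\le1 .
\]
If $k$ is large and $\e_0,\delta$ are small, these motions are defined, and the tameness of $u$ gives
\[
|\eta^{\e,s}|_{m+7}\le C_m(1+|h|_{m+k}+|l|_{m+k}).
\]
By Lemma \ref{l5} they coincide with $\eta^\e$ for $t\le0$. The derivative $\xi=\p_s\eta^{\e,s}$ solves $\mathbb L_\e'(\eta^{\e,s})\xi=h$ with $\xi|_{\p\Omega}=l$. Integrating \eqref{tame2} in $s$ gives \eqref{lip} for $\eta=\eta^{\e,1}$.
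\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The solution is $\eta^\e(\e\tau,y)$, and only the last assertion needs proof. On $[t_1,T]$ the function $\p_t\hat\eta$ vanishes on the walls and satisfies $\mathbb F'(\hat\eta)\p_t\hat\eta=0$. It is therefore zero by \eqref{EP}.

Suppose that $\eta_1,\dots,\eta_{j-1}$ vanish on $[t_1,T]$. The coefficient of $\e^{2j}$ in \eqref{P} then gives $\mathbb F'(\hat\eta)\eta_j=0$ with zero wall values, so $\eta_j=0$ there. By induction all correctors vanish on $[t_1,T]$, and \eqref{exp} applies.
\end{proof}

\section{Instability when the energy principle is violated}
\label{s6}

We now prove Theorem \ref{t3}. The matrices $P$, $M_i$ and $\A$ are evaluated at $\eta^\e$, and all constants are independent of small $\e$.

By density and the convergence of $\eta^\e$, there are $\zeta_*\in C_0^\infty(\Omega_c)$ and $\sigma,c_*>0$ such that
\begin{equation}\label{neg}
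(\A\D\zeta_*,\D\zeta_*)+\sigma^2(M_2\zeta_*,\zeta_*)\le-2c_*\qquad\mbox{at }t=t_* .
\end{equation}
Put $\Lambda=\sigma/\e$. Let $\chi_0(t)$ be smooth, zero near $t=0$ and equal to one near $[t_*,T]$. Let $\chi_1$ be smooth, equal to one on $(-\infty,0]$ and zero on $[1,\infty)$. Define
\[
\xi^\flat=\chi_0(t)\,e^{\Lambda(t-t_*)}P\zeta_*,\qquad
h^\e=\chi_1\Bigl(\frac{t-t_*}{\e^2}\Bigr)\,\mathbb L_\e'(\eta^\e)\xi^\flat .
\]
On the support of $\zeta_*$ we have $\nu\Lambda^2=\sigma^2$, and on the support of $h^\e$ the exponential is bounded. Hence $|h^\e|_m\le C_m\e^{-2m}$ and
\begin{equation}\label{hsmall}
\int_{t_*}^T\|h^\e\|^2dt\le C\e^2 .
\end{equation}

For fixed $\e>0$, Proposition \ref{p2} provides the solution $\xi^\e$ and shows that $\xi^\e=\xi^\flat$ for $t\le t_*$. Write $\xi^\e=e^{\Lambda(t-t_*)}Pw$, so that $w(t_*)=\zeta_*$ and $w_t(t_*)=0$. Put
\[
E=(\nu M_2w_t,w_t)+(\A\D w,\D w)+\Lambda^2(\nu M_2w,w).
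\]
By \eqref{neg}, $E(t_*)\le-2c_*$. Taking $\psi=w_t$ in \eqref{weak} gives
\begin{multline*}
E'+4\Lambda(\nu M_2w_t,w_t)=\bigl(\nu(\p_tM_2-2M_1)w_t,w_t\bigr)-2\bigl(\nu(\Lambda M_1+M_0)w,w_t\bigr)\\
+(\p_t\A\,\D w,\D w)+\Lambda^2(\nu\,\p_tM_2\,w,w)+2e^{-\Lambda(t-t_*)}(P^Th^\e,w_t).
\end{multline*}

Let $U_1=\|\sqrt\nu\,w_t\|^2$ and $U_0=\Lambda^2\|\sqrt\nu\,w\|^2$. Since $\nu\ge\e^2$, we have $\|w_t\|^2\le\e^{-2}U_1$ and $\|w\|^2\le\sigma^{-2}U_0$. As long as $E\le0$, inequality \eqref{gard} gives $\|\D w\|^2\le CU_0$. By Young's inequality, for small $\e$ and $t\ge t_*$,
\begin{equation}\label{Eineq}
E'+c\Lambda U_1\le CU_0+C\e^{-1}\|h^\e\|^2 .
\end{equation}
Furthermore,
\[
U_0(t)\le2\sigma^2\|\zeta_*\|^2+2\Lambda^2(t-t_*)\int_{t_*}^tU_1\,ds .
\]
For $0\le t-t_*\le c_1\sqrt\e$ this implies
\[
\int_{t_*}^tU_0\,ds\le C\sqrt\e+c_1^2\sigma\Lambda\int_{t_*}^tU_1\,ds .
\]
Integrate \eqref{Eineq}, use \eqref{hsmall}, and fix $c_1$ so small that the last integral is absorbed. We obtain
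\[
E(t)\le-2c_*+C\sqrt\e\le-c_* .
\]
By continuity, this holds on the whole interval $0\le t-t_*\le c_1\sqrt\e$. There $(\A\D w,\D w)\le-c_*$, so \eqref{gard} gives $\|w\|\ge c$. At the endpoint, $\|\xi^\e\|\ge c\,e^{\sigma c_1/\sqrt\e}$, which is the asserted lower bound.

Finally, suppose that \eqref{exp} and \eqref{lip} both hold. Fix a small $\e$ and apply \eqref{lip} with $h=sh^\e$ and $l=0$. As $s\to0$, the quotients $(\eta-\eta^\e)/s$ are bounded in every norm. A subsequence converges to a solution of \eqref{L}, which is $\xi^\e$ by uniqueness. Hence $|\xi^\e|_0\le C_0|h^\e|_k\le C\e^{-2k}$. For small $\e$ this contradicts the lower bound, and Theorem \ref{t3} is proved.

\end{document}
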